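\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{exem}{Example}
\newtheorem{defi}{Definition}

\theoremstyle{remark}
\newtheorem{rema}{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}

\title[Diameter of graphs of reduced words]{An asymptotically sharp bound for
the diameter of graphs of reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass{20F55, 05C12, 52C35}

\begin{abstract}
We prove the upper bound conjectured by Reiner and Roichman for the diameter of
the graph of reduced words of any permutation or signed permutation, up to a
factor which tends to $1$ uniformly as the length tends to infinity.
\end{abstract}

\maketitle

\tableofcontents

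\section{Introduction}

Let $W$ be a finite Coxeter group and let $w\in W$ be an element of length
$\ell(w)$. The reduced words of $w$ are the vertices of a connected graph
$G(w)$, in which two words are adjacent when they differ by one braid move
(commutations included). They can be viewed as the minimal galleries between two
chambers of the reflection arrangement of $W$. Let $L_2(w)$ be the set of
codimension two intersections $X$ of this arrangement such that every reflecting
hyperplane containing $X$ separates the two chambers. A braid move pushes a
gallery across one element of $L_2(w)$, so it is natural to compare the diameter
of $G(w)$ with $|L_2(w)|$. The difficulty is that a shortest sequence of moves
may have to use the same element of $L_2(w)$ several times.

For the longest element of the symmetric group $S_n$, Autord and Dehornoy show
in \cite{AD} that the diameter has order $n^4$. In \cite{RR} Reiner and Roichman
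prove that it is equal to $|L_2(w)|$ for the longest elements of types $A$ and
$B$ (see also \cite{As}), and they conjecture the inequality
\begin{equation}\label{conj}
\diam G(w)\leq |L_2(w)|
\end{equation}
for all permutations and all signed permutations $w$. Their method gives the
bound $2|L_2(w)|$. Dahlberg and Kim prove \eqref{conj} in \cite{DK} for several
families, including the permutations which avoid $231$ or $312$. The companion
lower bound $|L_2(w)|/2$ for permutations, also conjectured in \cite{RR}, is a
theorem of Gaetz and Gao \cite{GG}. We establish \eqref{conj} asymptotically,
with no hypothesis on $w$.

\begin{theo}\label{main}
There is an absolute constant $C$ such that, for every $n$ and every element $w$
of length at least $2$ of the Coxeter group of type $A_n$ or $B_n$,
$$\diam G(w)\leq\Big(1+\frac{C}{\log \ell(w)}\Big)\,|L_2(w)|.$$
\end{theo}

The longest elements show that the leading constant $1$ is optimal. The error is
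small compared with $|L_2(w)|$ itself, even when this number is much smaller
than $n^4$ or than $\ell(w)^2$. We do not prove the exact inequality
\eqref{conj}, which remains open.

\medskip

We draw a reduced word as a wiring diagram and we remove its wires one at a
time, by pulling them to the bottom of the diagram. For a wire which starts in
an extreme position, this is the operation used in \cite{RR}. We show that it
can be applied to any wire which has no other wire permanently below it. This
leaves many choices, and the problem is to make them so that, on average, about
half of the elements of $L_2(w)$ are used for each of two given words. For wires
with few crossings we use an optimal strategy of an antisymmetric game, known in
voting theory as a maximal lottery (Kreweras \cite{Kr}, Fishburn \cite{Fi}). The
wires with many crossings are removed at random times, in batches.

\bigskip

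In Section~\ref{notations} we fix the language of wires and crossings and we
estimate $|L_2(w)|$.

In Section~\ref{elimination} we pull a wire to the bottom of a diagram
(Lemma~\ref{pull}), and we bound the distance between two words in terms of an
elimination order (Proposition~\ref{distance}).

\medskip

In Section~\ref{lightlong} we study separately the wires of small degree and the
wires of large degree.

\medskip

In Section~\ref{random} we construct a random elimination order, we estimate its
cost (Theorem~\ref{excess}) and we deduce Theorem~\ref{main} in type $B$.

\medskip

In Section~\ref{typeA} we specialize to the symmetric groups
(Theorem~\ref{mainA}).

\section{Preliminaries and notation}\label{notations}

All the constants implied by the notation $O(\cdot)$ are absolute. We work in
type $B_n$ until the last section.

\subsection{Wires and galleries}\label{wires}

The elements of $V=\{\pm1,\ldots,\pm n\}$ are called \emph{wires}, and $|a|$ is
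the \emph{index} of the wire $a$. A total order on $V$ is \emph{symmetric} if
$a<b$ implies $-b<-a$. When $a<b$ we say that $a$ is below $b$. With the
convention $x_{-a}=-x_a$, the reflecting hyperplanes of type $B_n$ are the
hyperplanes $x_a=x_b$ ($a\neq b$), and the chambers are the symmetric orders.
For $i<n$, the generator $s_i$ exchanges the wires in positions $i$ and $i+1$
from the bottom, together with their opposites. The generator $s_n$ exchanges
the two central wires.

\medskip

An element $w$ is given by two symmetric orders, called \emph{initial} and
\emph{final}. Its reduced words are the galleries from the initial order to the
final order in which no two wires are exchanged twice. A braid move reverses a
sequence of consecutive steps which cross exactly the hyperplanes containing
some $X\in L_2(w)$ (see \cite{RR}). We denote by $d$ the distance in $G(w)$.

\subsection{Crossings}

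We write $a\prec b$ if $a$ is below $b$ in both the initial and the final order.
This is a partial order, and $a\prec b$ is equivalent to $-b\prec -a$. Every
order met along a reduced word of $w$ is a linear extension of $\prec$.

\medskip

We write $a\sim b$ if $a$ and $b$ are incomparable. In this case the hyperplane
$x_a=x_b$ is called a \emph{crossing} and is denoted by $[a,b]$. Thus
$[a,b]=[b,a]=[-a,-b]$, and there are $\ell=\ell(w)$ crossings. We say that
$[a,b]$ \emph{involves} the indices $|a|$ and $|b|$, and we call $[a,-a]$ a
\emph{sign change}. A crossing which involves $|a|$ is equal to $[a,b]$ for
exactly one wire $b$. The \emph{degree} $\deg a=\deg |a|$ is the number of
crossings which involve $|a|$, that is, the number of wires $b\sim a$.

\medskip

For a reduced word $r$, a crossing $c$ and two wires $a\neq b$, we set
$$\varepsilon_r(a,b;c)=\begin{cases}
+1&\text{if $a$ is above $b$ just before $r$ crosses $c$,}\\
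-1&\text{otherwise.}\end{cases}$$

\subsection{The set $L_2(w)$}

Two crossings are \emph{independent} if they involve no common index and are not
both sign changes. A codimension two intersection is of type $A_1\times A_1$,
$A_2$ or $B_2$. The elements of $L_2(w)$ of the first type correspond to the
independent pairs of crossings. We denote by $t(w)$ the number of the other
elements of $L_2(w)$.

We fix an index $u$ of maximal degree $D$, and we denote by $\ell'=\ell-D$ the
number of crossings which do not involve $u$.

\begin{lemm}\label{count}
\indent
\begin{enumerate}
\item[$(i)$] A crossing $[a,b]$ is independent of all but at most
$\deg a+\deg b$ crossings.
\item[$(ii)$] $|L_2(w)|\geq \ell'(\ell-8)/6$.
\item[$(iii)$] $t(w)\leq 7\,(\ell')^{3/2}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Assertion $(i)$ is clear if $b\neq-a$. If $a\sim-a$ and $x\sim-x$, one of the
wires $\pm x$ passes through the centre in the direction opposite to that of
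$a$, and this wire crosses $a$. So there are at most $\deg a$ sign changes,
which proves $(i)$ for $b=-a$.

A crossing which does not involve $u$ is independent of at least $D-4$ crossings
involving $u$, and by $(i)$ of at least $\ell-2D$ crossings in all. The larger
of these two numbers is at least $(\ell-8)/3$. This gives $(ii)$.

An element of $L_2(w)$ of type $B_2$ has two indices. It is determined by the
sign change of the other index if one of them is $u$, and by a crossing
involving both of them otherwise. So there are at most $\ell'$ such elements. An
element of type $A_2$ has three indices. If $u$ is one of them, the element is
determined by the crossing which does not involve $u$ and by a sign, which
leaves at most $2\ell'$ possibilities. Finally, a graph with at most $\ell'$
edges has at most $(\ell')^{3/2}$ triangles, and three given indices carry four
intersections of type $A_2$. This gives $(iii)$.
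\end{proof}

\section{Elimination of wires}\label{elimination}

\subsection{Pulling a wire to the bottom}

Let $r$ be a reduced word of $w$ and let $a$ be a wire which is minimal for
$\prec$. Deleting the wires $\pm a$ from $r$ gives a reduced word $\bar r$ of
type $B_{n-1}$. We denote by $r^a$ the gallery which first moves $a$ straight
down to the bottom, then follows $\bar r$, and finally moves $a$ straight up to
its final position. It is reduced, because no wire is below $a$ in both the
initial and the final order.

The following lemma is a variant of the sweeping lemmas for arrangements of
pseudolines \cite{FW}, in which commutations are also counted.

\begin{lemm}\label{pull}
There is a path from $r$ to $r^a$ in $G(w)$ with the following properties. Its
moves use distinct elements of $L_2(w)$, each contained in a crossing which
involves $|a|$. An independent pair $\{[a,b],c\}$ is used if and only if
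$\varepsilon_r(a,b;c)=+1$.
\end{lemm}

\begin{proof}
We add to $\bar r$ an auxiliary wire $0$ which stays at the centre. We say that
a wire $x$ is above $0$ when it is above $-x$, and we put $[x,0]=[x,-x]$. Then
$r$ is determined by $\bar r$ and by the motion of $a$ among the $2n-1$ wires of
$\bar r$. Any two of the wires considered are exchanged at most once.

Let $c_1,\ldots,c_m$ be the steps of $\bar r$. At the step $c_j$, the wires of
$\bar r$ are divided into intervals, called \emph{blocks}, and each block is
reversed. The blocks with more than one element are $\{x,y\}$ and $\{-x,-y\}$ if
$c_j=[x,y]$ is not a sign change, and $\{x,0,-x\}$ if $c_j=[x,-x]$. During this
step $a$ is not inside a block. Between two consecutive steps of $\bar r$ it
moves monotonically.

We say that $(j,B)$ is \emph{low} if $B$ is a block which is below $a$ at the
step $c_j$. Since $a$ is minimal, it then crosses every wire of $B$. The
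$|B|+1$ hyperplanes $c_j$ and $[a,b]$, $b\in B$, are exactly those which contain
a certain element $X(j,B)$ of $L_2(w)$. Distinct low pairs give distinct
elements, and the low pairs with $|B|=1$ give the independent pairs described in
the statement. If there is no low pair, then $r=r^a$. So it is enough to find,
when there is a low pair, a braid move at some $X(j,B)$ which removes the low
pair $(j,B)$ and changes neither $\bar r$ nor the other low pairs.

\medskip

A wire which crosses $a$ is called \emph{descending} if it starts above $a$, and
\emph{ascending} otherwise. A descending wire $x$ starts above an ascending wire
$y$. Therefore
\begin{equation}\label{never}
\text{no step moves $x$ from below $y$ to above $y$.}
\end{equation}
If $j$ occurs in a low pair, let $B_j$ be the block immediately below $a$ at the
step $c_j$. We say that $j$ is \emph{blocked on the left} if $j>1$ and $B_j$
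contains a descending wire which is already below $a$ at the step $c_{j-1}$. We
say that $j$ is \emph{blocked on the right} if $j<m$ and $B_j$ contains an
ascending wire which is still below $a$ at the step $c_{j+1}$.

Suppose that every $j$ occurring in a low pair is blocked. The smallest one is
not blocked on the left, and if $j$ is blocked on the right then $j+1$ occurs in
a low pair. Hence some $j$ is blocked on the right while $j+1$ is blocked on the
left. We get an ascending wire $y\in B_j$ and a descending wire $x\in B_{j+1}$
which are both below $a$ at both steps. If $x$ is above $y$ between these steps,
then $x\in B_j$, and the step $c_j$ contradicts \eqref{never}. If $y$ is above
$x$, then $y\in B_{j+1}$, and the step $c_{j+1}$ contradicts \eqref{never}.

\medskip

So some $j$ occurring in a low pair is not blocked. By \eqref{never}, the
descending wires of $B_j$ are at the top of this block just before the step
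$c_j$, and its ascending wires are at the top just after it. Since $j$ is not
blocked, the former are the last wires crossed by $a$ before $c_j$, the latter
are the first wires crossed by $a$ after $c_j$, and no other step of $\bar r$
intervenes. Thus $r$ crosses the hyperplanes containing $X(j,B_j)$
consecutively. The corresponding braid move puts $a$ just below $B_j$ at the
step $c_j$, and does not change its position at the other steps.
\end{proof}

\subsection{Elimination orders}

\begin{defi}
An \emph{elimination order} is a sequence $z=(a_1,\ldots,a_n)$ of wires such
that each $a_k$ is a minimal element of
$V\setminus\{\pm a_1,\ldots,\pm a_{k-1}\}$ for $\prec$. \emph{Eliminating} $a_k$
removes the two wires $\pm a_k$ and all the crossings which involve $|a_k|$.
\end{defi}

We use the same definition for any subset $V'=-V'$ of $V$.

\begin{lemm}\label{extend}
\indent
\begin{enumerate}
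\item[$(i)$] A sequence $(a_1,\ldots,a_n)$ is an elimination order if and only
if $a_1<\cdots<a_n<-a_n<\cdots<-a_1$ is a linear extension of $\prec$.
\item[$(ii)$] Every elimination order of a subset $V'=-V'$ is a subsequence of
an elimination order of $V$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $x\prec y$, then in an elimination order the first eliminated wire among
$\pm x,\pm y$ is $x$ or $-y$. In both cases $x<y$ in the order of $(i)$. The
converse is clear.

For $(ii)$ it is enough to insert one pair $\pm b$ into a symmetric linear
extension. We put $b$ in a gap which is above all the wires $x\prec b$ and below
all the wires $x\succ b$, and we put $-b$ in the opposite gap. If $b$ and $-b$
are comparable, say $b\prec-b$, we must be able to choose a gap which is not
above the central one. This is possible: $x\prec b$ implies
$x\prec b\prec-b\prec-x$, so $x$ is in the lower half.
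\end{proof}

Let $z$ be an elimination order and consider an independent pair of crossings.
Let $a$ be the first wire of $z$ whose index is involved in one of them. Then
the pair is written $\{[a,b],c\}$ in a unique way. We call $[a,b]$ its
\emph{leading} crossing and $\varepsilon_r(a,b;c)$ its \emph{contribution}. The
\emph{excess} $E_r(z)$ is the sum of the contributions of all the independent
pairs.

\begin{prop}\label{distance}
For all reduced words $r,r'$ of $w$ and every elimination order $z$, we have
$d(r,r')\leq2|L_2(w)|$ and
$$d(r,r')\leq |L_2(w)|+t(w)+\frac{E_r(z)+E_{r'}(z)}{2}.$$
\end{prop}

\begin{proof}
We apply Lemma~\ref{pull} to $r$ and $a_1$, then to $\bar r$ and $a_2$, and so
on. Since $\bar r$ is a factor of $r^{a_1}$, its braid moves are braid moves of
$r^{a_1}$. We reach a word which depends only on $z$, by a path which uses each
element of $L_2(w)$ at most once. An independent pair is used exactly when its
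contribution is $+1$. So the length of the path is at most
$$\frac{|L_2(w)|-t(w)+E_r(z)}{2}+t(w).$$
We do the same for $r'$ and we add the two lengths.
\end{proof}

\begin{exem}\label{paw}
We take $n=4$, the initial order $1<2<3<4<-4<\cdots<-1$, and $w=s_3s_1s_2s_3$.
The crossings are $[1,2]$, $[1,3]$, $[1,4]$ and $[3,4]$, so $|L_2(w)|=2$ and
$t(w)=1$. The graph $G(w)$ is the path with vertices
$$s_3s_1s_2s_3,\qquad s_1s_3s_2s_3,\qquad s_1s_2s_3s_2.$$
These words are reached by the elimination orders $(1,2,3,4)$, $(2,4,1,3)$ and
$(2,3,1,4)$ respectively. In the last one, the wire $3$ is eliminated although
it is neither initially nor finally the lowest remaining wire.
\end{exem}

\section{Light wires and long wires}\label{lightlong}

We fix an integer $\Delta\geq1$. A wire, or its index, is \emph{light} if its
degree is at most $\Delta$, and \emph{heavy} otherwise. Let $\Lambda$ be the set
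of light wires and let $2\nu$ be its cardinality.

\subsection{An antisymmetric game}

The next lemma will choose the light wires.

\begin{lemm}\label{game}
Let $P$ be a nonempty finite poset, with a nonnegative weight on each of its
linear extensions. For $a,b\in P$, let $g(a,b)$ be the total weight of the
extensions in which $a$ is above $b$, minus the total weight of those in which
$a$ is below $b$. Then there is a minimal element $a$ of $P$ such that
$$\sum_{b\sim a}g(a,b)\leq0,$$
where the sum is over the elements incomparable with $a$.
\end{lemm}

\begin{proof}
Let $M$ be the set of minimal elements. Since $g$ is antisymmetric, the minimax
theorem gives a probability vector $(\omega_a)_{a\in M}$ such that
$\sum_{a\in M}\omega_ag(a,a')\leq0$ for all $a'\in M$.

Let $b\in P$ and let $A\subset M$ be the nonempty set of minimal elements which
are less than or equal to $b$. We set
$$\gamma_b=\sum_{a\in M,\ a\sim b}\omega_ag(a,b)
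=\sum_{a\in M\setminus A}\omega_ag(a,b).$$
For $a'\in A$ and $a\in M\setminus A$ we have $g(a,b)\leq g(a,a')$. Hence
$$\gamma_b\leq\sum_{a\in M\setminus A}\omega_ag(a,a')
\leq-\sum_{a\in A}\omega_ag(a,a').$$
If $\omega$ vanishes on $A$, this gives $\gamma_b\leq0$. Otherwise we multiply
by $\omega_{a'}$ and we sum over $a'\in A$. The right-hand side becomes zero by
antisymmetry, and again $\gamma_b\leq0$. Therefore
$\sum_{a\in M}\omega_a\sum_{b\sim a}g(a,b)=\sum_b\gamma_b\leq0$.
\end{proof}

\subsection{Position of a long wire}

For a heavy wire $b$, let $I(b)$ and $J(b)$ be the numbers of light wires below
$b$ in the initial order and in the final order. We set
$$\alpha(b)=\min(I(b),J(b)),\qquad\beta(b)=\max(I(b),J(b)).$$
We have $\alpha(-b)=2\nu-\beta(b)$.

\begin{defi}
A heavy wire $b$, or its index, is \emph{long} if
$\beta(b)-\alpha(b)>2\Delta$. A long wire is \emph{rising} if $I(b)<J(b)$ and
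\emph{falling} otherwise. This is its \emph{direction}. The wires $b$ and $-b$
have opposite directions.
\end{defi}

\begin{lemm}\label{long}
\indent
\begin{enumerate}
\item[$(i)$] A heavy wire which is not long crosses at most $2\Delta$ light
wires. A rising (respectively falling) wire starts below (respectively above)
all the light wires that it crosses.
\item[$(ii)$] Let $\rk x\in\{1,\ldots,2\nu\}$ be the position of the light wire
$x$ in some linear extension of $(\Lambda,\prec)$, and let $b$ be long. Then
\begin{align*}
x\prec b\ &\Rightarrow\ \rk x\leq\alpha(b)+\Delta,\\
x\succ b\ &\Rightarrow\ \rk x>\beta(b)-\Delta,\\
x\sim b\ &\Rightarrow\ \alpha(b)-\Delta<\rk x\leq\beta(b)+\Delta.
\end{align*}
\item[$(iii)$] If $b\prec b'$ are long, then $\alpha(b)\leq\alpha(b')$ and
$\beta(b)\leq\beta(b')$. If moreover their directions are opposite, then
$\beta(b)\leq\alpha(b')$.
\end{enumerate}
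\end{lemm}

\begin{proof}
We divide the light wires which cross $b$ into those which start above $b$ and
those which start below $b$. Every wire of the first group crosses every wire of
the second. If both groups are nonempty, each of them has at most $\Delta$
elements. If one is empty, the other has $\beta(b)-\alpha(b)$ elements. Since
$J(b)-I(b)$ is the difference of their sizes, $(i)$ follows.

The positions of $x$ in two linear extensions differ by at most $\deg x$. We
obtain $(ii)$ by comparing $\rk x$ with the positions of $x$ in the initial and
final orders of $\Lambda$. Assertion $(iii)$ follows from $I(b)\leq I(b')$ and
$J(b)\leq J(b')$.
\end{proof}

\section{The diameter in type $B$}\label{random}

We keep the notation of Section~\ref{lightlong} and we fix two reduced words
$r,r'$ of $w$. A crossing is \emph{light} if it joins two light wires, and
\emph{mixed} if it joins a long wire and a light wire. The light and the mixed
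crossings are called \emph{ordinary}.

\subsection{A random elimination order}\label{process}

We put aside the heavy wires which are not long, and we eliminate the light
wires and the long wires in stages $y=0,1,\ldots,\nu$. At the beginning of stage
$y$, exactly $y$ pairs of light wires have been removed. A remaining long wire
$b$ is \emph{active} at this stage if $y\geq\alpha(b)+\Delta$. We then set
$$m_b=\min(\beta(b),2\nu-y)-y.$$
Stage $y$ consists of four steps.

\medskip

\noindent\textbf{Step 1.} We run through the active wires with
$m_b\leq3\Delta$, from bottom to top in the initial order, and we eliminate each
of them which is still present. If $y=\nu$, we stop.

\medskip

For each remaining active wire we put $\lambda_b=1/m_b<1/3$. For all the other
long wires, removed or not, we put $\lambda_b=0$. For a long index $i$ we put
$q_i=\lambda_i+\lambda_{-i}$. We put $q_c=q_i$ if $c$ is a mixed crossing
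involving $i$, and $q_c=0$ if $c$ is light.

\medskip

\noindent\textbf{Step 2.} By Lemma~\ref{game}, we choose a wire $x$ which is
minimal among the remaining light wires and satisfies
\begin{equation}\label{choice}
\sum_{x'\sim x}\ \sum_c\,(1-q_c)
\big(\varepsilon_r(x,x';c)+\varepsilon_{r'}(x,x';c)\big)\leq0.
\end{equation}
Here $x'$ runs over remaining light wires and $c$ over remaining ordinary
crossings.

\medskip

\noindent\textbf{Step 3.} We draw $\xi$ uniformly in $[0,1]$ and we toss a fair
coin, independently of each other and of the past. We select the remaining
active rising wires with $\xi\leq\lambda_b$ and the remaining active falling
wires with $1-\xi\leq\lambda_b$. We eliminate the selected wires from bottom to
top, in the initial order or in the final order according to the coin.

\medskip

\noindent\textbf{Step 4.} We eliminate $x$.

\medskip

All the wires selected in Step 3 have the same direction. A remaining long index
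$i$ is removed in this step with probability $q_i$, and a remaining ordinary
crossing $c$ with probability $q_c$.

For an active wire $b$, we denote by $N_b$ the set of light wires which cross
$b$ and are present at the beginning of the stage.

\begin{lemm}\label{valid}
\indent
\begin{enumerate}
\item[$(i)$] The process produces an elimination order of the set of light and
long wires.
\item[$(ii)$] If $b$ is active, then
$m_b-\Delta\leq|N_b|\leq\max(m_b+\Delta,0)$.
\item[$(iii)$] The wire $x$ crosses every active wire which remains after
Step~1. For a given long wire $b$, there are at most $2\Delta$ stages at which
$b$ is present, is not active and crosses $x$.
\end{enumerate}
\end{lemm}

\begin{proof}
The successive wires $x$ form an elimination order of $\Lambda$. In the linear
extension given by Lemma~\ref{extend}, the light wires present at stage $y$ are
those whose position is in $(y,2\nu-y]$, and $\rk x=y+1$. By
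Lemma~\ref{long}$(ii)$, a long wire $b$ crosses all the light wires with
position in $(\alpha(b)+\Delta,\beta(b)-\Delta]$, and none with position outside
$(\alpha(b)-\Delta,\beta(b)+\Delta]$. This gives $(ii)$ and $(iii)$.

We prove $(i)$. If $b\prec x$ is a long wire present at the beginning of the
stage, then $y\geq\beta(b)-\Delta>\alpha(b)+\Delta$. So $b$ is active,
$m_b\leq\Delta$, and $b$ has been removed in Step 1. Hence $x$ is minimal when
it is eliminated.

Now let $b'$ be a long wire eliminated at stage $y$. The light wires which
precede it for $\prec$ have positions at most $\alpha(b')+\Delta\leq y$, so they
have been removed. Let $b\prec b'$ be a long wire present at the beginning of
the stage. By Lemma~\ref{long}$(iii)$, $b$ is active and $m_b\leq m_{b'}$. If
$b'$ is eliminated in Step 1, then $b$ is removed earlier in that step. Suppose
that $b'$ is eliminated in Step 3 and that $b$ survives Step 1. Then
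$\beta(b)>y>\alpha(b')$, so $b$ and $b'$ have the same direction. Since
$\lambda_b\geq\lambda_{b'}$, the wire $b$ is selected, and it is eliminated
before $b'$ for both values of the coin.

Finally, $\alpha(b)+\alpha(-b)<2\nu-2\Delta$ for every long wire $b$. If $\pm b$
are still present at stage $\nu$, one of them is therefore active, and they are
removed in Step 1.
\end{proof}

\subsection{Estimate of the excess}

Let $\ell_0$ be the number of light crossings. For an index $i$, let
$\kappa_i=\ell-\deg i$ be the number of crossings which do not involve $i$, and
let $K$ be the sum of the $\kappa_i$ over the heavy indices.

\begin{theo}\label{excess}
Suppose that there are at most $2\Delta$ heavy indices. Then there is an
elimination order $z$ such that
$$E_r(z)+E_{r'}(z)\leq C_0\,\Delta\,(\ell_0+K),$$
where $C_0$ is an absolute constant.
\end{theo}

\begin{proof}
By Lemma~\ref{extend}, we extend the random sequence of Section~\ref{process} to
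an elimination order $z$ of $V$. This does not change the contribution of a pair
of ordinary crossings. We bound the expectation of $E_r(z)+E_{r'}(z)$.

\medskip

\emph{Pairs containing a crossing which is not ordinary.} Such a crossing
involves a heavy index. By the hypothesis and Lemma~\ref{long}$(i)$, each heavy
index is involved in at most $6\Delta$ such crossings. So there are at most
$6\Delta K$ pairs of this kind. From now on all crossings are ordinary.

\medskip

\emph{Pairs whose leading crossing is light.} They are decided in Step 4. Given
the past at the end of Step 2, their expected total contribution at the current
stage, for the two words together, is the sum in \eqref{choice} restricted to
the crossings $c$ independent of $[x,x']$. By Lemma~\ref{count}$(i)$, at most
$2\Delta$ crossings $c$ are omitted for each $x'$. So the restricted sum is at
most $4\Delta$ times the number of wires $x'$. Each light crossing occurs as
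$[x,x']$ at exactly one stage, and the total is at most $4\Delta\ell_0$.

\medskip

\emph{Pairs whose leading crossing is mixed.} We treat each word separately and
we write $\varepsilon$ for $\varepsilon_r$ or $\varepsilon_{r'}$. It remains to
show that the expected total contribution of these pairs is at most
$O(\Delta K)$.

If $b$ is eliminated in Step 1, then $|N_b|\leq4\Delta$, so at most
$4\Delta\kappa_{|b|}$ pairs are decided at that moment. By
Lemma~\ref{valid}$(iii)$, for each long wire $b$ at most $2\Delta\kappa_{|b|}$
pairs are decided in a Step 4 with leading crossing $[x,b]$ while $b$ is not
active. These two kinds of pairs contribute $O(\Delta K)$.

\medskip

To treat the other pairs, consider the situation at the end of Step 2. Let $b$
be a remaining active wire and let $c$ be a remaining crossing which does not
involve $|b|$. We set
$$F(b,c)=\sum_{x'\in N_b}\varepsilon(b,x';c),$$
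and we define a random variable
$$Z(b,c)=\begin{cases}
F(b,c)&\text{if $b$ is eliminated in Step 3 while $c$ is present,}\\
-\varepsilon(b,x;c)&\text{if $b$ and $c$ are both present after Step 3,}\\
0&\text{otherwise.}\end{cases}$$
The sum of the $Z(b,c)$ over all $b$, all $c$ and all stages is the total
contribution that we have to estimate, except that it also counts some pairs
$\{[b,x'],c\}$ and $\{[b,x],c\}$ which share a light index. For a given index
$|b|$ and a given $c$, there are at most four such terms in the first line and
two in the second, over the whole process. So the difference is $O(K)$.

\medskip

We now take expectations given the past at the end of Step 2. The wire $x$ is
light and minimal, so $x\preceq x'$ for all but at most $\Delta$ of the
remaining light wires $x'$. When $x\preceq x'$ we have
$\varepsilon(b,x';c)\leq\varepsilon(b,x;c)$. With Lemma~\ref{valid}$(ii)$, this
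gives
$$F(b,c)\leq|N_b|\,\varepsilon(b,x;c)+2\Delta
\leq m_b\,\varepsilon(b,x;c)+3\Delta.$$
Let $p(b,c)$ be the probability of the first case in the definition of $Z(b,c)$.
The second case has probability at least $1-q_{|b|}-q_c$. Since
$\lambda_bm_b=1$ and $\lambda_b\leq q_{|b|}$, we get
\begin{equation}\label{onestep}
\begin{split}
\mathbb{E}\,Z(b,c)&\leq p(b,c)F(b,c)-\varepsilon(b,x;c)+q_{|b|}+q_c\\
&\leq\big(p(b,c)-\lambda_b\big)F(b,c)+4\Delta q_{|b|}+q_c.
\end{split}
\end{equation}

We have $p(b,c)=\lambda_b$ unless $c$ can be removed before $b$ in the same
batch. This requires $c=[b',x'']$, where $b'$ is a remaining active wire with
the same direction as $b$ and $x''\in N_{b'}$. There are three cases.

\begin{enumerate}
\item[$(a)$] If $b\prec b'$, then $b'$ is never eliminated before $b$ in the
batch, and $p(b,c)=\lambda_b$.

\smallskip

\item[$(b)$] If $b\sim b'$, then the coin decides which of them comes first when
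both are selected. So $p(b,c)-\lambda_b=-\frac12\min(\lambda_b,\lambda_{b'})$.
Consider
$$S(b,b')=\sum_{x''\in N_{b'}}F(b,[b',x''])
=\sum_{x'\in N_b}\ \sum_{x''\in N_{b'}}\varepsilon(b,x';[b',x'']).$$
By Lemma~\ref{long}$(i)$, if $b$ and $b'$ are rising, the general term is $+1$
exactly when $[b,x']$ is crossed before $[b',x'']$. If they are falling, it is
$+1$ exactly when $[b,x']$ is crossed after $[b',x'']$. In both cases
$S(b,b')=-S(b',b)$. So the terms $(p-\lambda)F$ of \eqref{onestep} for $(b,b')$
and for $(b',b)$ cancel.

\smallskip

\item[$(c)$] If $b'\prec b$, we do not use \eqref{onestep}. Whenever $b$ is
selected, $b'$ is selected and eliminated first, so $p(b,c)=0$. Just before the
crossing $c=[b',x'']$, the wires $b'$ and $x''$ are adjacent and $b$ is above
both of them. Hence $\varepsilon(b,x;c)=+1$ as soon as $x\preceq x''$, and
$$\sum_{x''\in N_{b'}}\varepsilon(b,x;[b',x''])\geq|N_{b'}|-2\Delta
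\geq m_{b'}-3\Delta>0.$$
The crossings $[b',x'']$ all survive Step 3 or all disappear in it. Therefore
$\sum_{x''\in N_{b'}}Z(b,[b',x''])\leq0$.
\end{enumerate}

It follows that at each stage
$$\mathbb{E}\sum_{b,c}Z(b,c)\leq\sum_{b,c}\big(4\Delta q_{|b|}+q_c\big).$$
A long index $i$ is removed only once, and $q_i$ is the conditional probability
that this happens in the current Step 3. So the sum of the $q_i$ over all the
stages has expectation at most $1$, and the same holds for each $q_c$. There are
at most $2K$ couples $(b,c)$. The expectation of the sum of the $Z(b,c)$ over
the whole process is therefore at most $2(4\Delta+1)K$, which completes the
proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main} in type $B$}

By the first inequality of Proposition~\ref{distance}, we may assume that $\ell$
is larger than a suitable absolute constant.

Let $N(\Delta)$ be the number of indices $i\neq u$ with $\deg i>\Delta$. An
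index $i\neq u$ of degree at least $4$ is involved in at least
$\deg i-2\geq\frac12\deg i$ crossings which do not involve $u$. So the sum of
the degrees of these indices is at most $4\ell'$. If $\Delta$ runs over the
powers of $2$ in the interval $[\ell^{1/2},\ell^{3/4}]$, we get
$$\sum_\Delta\Delta N(\Delta)\leq\sum_{i\neq u,\ \deg i\geq4}2\deg i\leq8\ell'.$$
Hence one of these values satisfies $\Delta N(\Delta)=O(\ell'/\log\ell)$. We fix
it.

\medskip

There are at most $2\ell/\Delta\leq2\Delta$ heavy indices, so
Theorem~\ref{excess} applies. Since $\kappa_u=\ell'$, we have
$K\leq\ell'+N(\Delta)\ell$. If $u$ is heavy, then $\ell_0\leq\ell'$. If $u$ is
light, then $\ell_0=\ell\leq2\ell'$, because $\Delta\leq\ell/2$. Thus
$$\Delta(\ell_0+K)\leq3\ell^{3/4}\ell'+\Delta N(\Delta)\ell
=O\Big(\frac{\ell\ell'}{\log\ell}\Big).$$
By Lemma~\ref{count}$(iii)$, we also have $t(w)=O(\ell\ell'/\log\ell)$. Then
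Proposition~\ref{distance} and Theorem~\ref{excess} give
$$d(r,r')\leq|L_2(w)|+O\Big(\frac{\ell\ell'}{\log\ell}\Big)$$
for all reduced words $r,r'$ of $w$. We conclude by Lemma~\ref{count}$(ii)$,
which gives $\ell\ell'=O(|L_2(w)|)$. \qed

\begin{rema}
The logarithm comes only from the choice of $\Delta$. Even with a better choice,
our estimates would not give \eqref{conj}: Proposition~\ref{distance} allows
each element of type $A_2$ or $B_2$ to be used twice, and \eqref{choice} takes
into account pairs of crossings which are not independent.
\end{rema}

\section{Symmetric groups}\label{typeA}

The generators $s_1,\ldots,s_{n-1}$ generate a parabolic subgroup $S_n$ of the
group of type $B_n$. For $w\in S_n$, the graph $G(w)$ is the same in the two
groups, and the crossings are the inversions of $w$. In both groups
$|L_2(w)|=I_2(w)+I_3(w)$, where $I_2(w)$ is the number of pairs of disjoint
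inversions of $w$ and $I_3(w)$ is the number of occurrences of the pattern
$321$. This completes the proof of Theorem~\ref{main}. Together with the lower
bound of Gaetz and Gao \cite{GG}, it gives the following statement.

\begin{theo}\label{mainA}
For every permutation $w$ with $\ell\geq2$ inversions,
$$\frac12\big(I_2(w)+I_3(w)\big)\leq\diam G(w)\leq
\Big(1+\frac{C}{\log\ell}\Big)\big(I_2(w)+I_3(w)\big).$$
\end{theo}

\begin{exem}
Let $w=(s_1\cdots s_p)(s_{p+2}\cdots s_{p+q+1})$. Its reduced words are the
shuffles of the two factors, so $\diam G(w)=pq=I_2(w)+I_3(w)$. Thus the upper
bound is asymptotically attained here. For $q=1$ it has order $\ell$, whereas
the number of pairs of inversions has order $\ell^2$. It is for such elements,
where a few wires carry most of the crossings, that the long wires of
Section~\ref{lightlong} are needed.
\end{exem}

\end{document}
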